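\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sk}{\mathbin{\#}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
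\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Idealisers at arbitrary ideals in skew group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $G$ act on a commutative noetherian ring $C$, let $B=C\sk G$, and let $R$ be the idealiser in $B$ of $IB$, where $I$ is any ideal of $C$. We prove that $R$ is right noetherian if and only if $B$ is right noetherian and the translates of $I$ have finitely many germs at each point. When $G$ is polycyclic-by-finite, we give necessary and sufficient transversality conditions for $R$ to be left noetherian. For every $G$, if $R$ is left noetherian then it is right noetherian. These results extend theorems of Reynolds on prime ideals whose stabiliser has a complement. Examples show that the left noetherian property cannot be read off from the components of $I$ one at a time.
\end{abstract}

\maketitle
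\tableofcontents

\section{Introduction}

The \emph{idealiser} of a right ideal $L$ in a ring $B$ is the subring $\II_B(L)=\{b\in B\mid bL\subseteq L\}$. Robson proved that, for a maximal right ideal $L$, the rings $B$ and $\II_B(L)$ are right noetherian together \cite[Theorem 2.3]{Rob}. For other right ideals, and on the other side, chain conditions may be lost. This makes idealisers a source of unusual noetherian rings \cite{Sta}. They also appear in the classification of noncommutative curves \cite{AS} and in the study of the enveloping algebra of the Witt algebra \cite{SW}.

When $B$ is built from a scheme and its automorphisms, one hopes to decide by geometry whether an idealiser is noetherian. For twisted homogeneous coordinate rings, which involve a single automorphism, this was studied by Rogalski \cite{Rog} at points of projective space and by Sierra \cite{Sie} at closed subschemes. Following Sierra, we call ideals $I,J$ of a commutative ring $C$ \emph{homologically transverse} if $\Tor_j^C(C/I,C/J)=0$ for all $j\geq1$. For skew group rings, Reynolds proved the following.

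\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Rey}}]\label{reynolds}
Suppose that a finitely generated abelian group $G$ acts on a commutative noetherian domain $C$, and that $I\lhd C$ is prime and has trivial stabiliser. Put $B=C\sk G$ and $R=\II_B(IB)$.
\begin{enumerate}
\item $R$ is right noetherian if and only if each point lies on $V(I^g)$ for only finitely many $g\in G$.
\item $R$ is left noetherian if and only if each ideal of $C$ is homologically transverse to $I^g$ for all but finitely many $g\in G$.
\end{enumerate}
\end{theorem}

Reynolds extends these criteria to prime ideals with nontrivial stabiliser, and to polycyclic-by-finite groups provided that the stabiliser has a complementary subgroup \cite[Sections 4 and 6]{Rey}. She observes that a complement need not exist, and raises the problem of what governs the answer for an arbitrary group.

Here we treat all ideals $I$, and hence all graded right ideals of $B$. We need no hypothesis on stabilisers, and on the right we need none on $G$ either. The conditions that arise are the following.

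\begin{definition}\label{maindef}
Let a group $G$ act on a commutative noetherian ring $C$ and let $I\lhd C$. The \emph{translates} of $I$ are the members of the set $\{I^g\mid g\in G\}$.
\begin{enumerate}
\item We call $I$ \emph{germ-finite} if, for each maximal ideal $\fm$, the set $\{I^gC_\fm\mid g\in G\}$ of ideals of $C_\fm$ is finite.
\item Let $I=Q_1\cap\dots\cap Q_r$ be a minimal primary decomposition, and put $P_i=\sqrt{Q_i}$ and $K_i=\Stab_G(Q_i)$. The decomposition is \emph{adapted} if $K_i$ has finite index in $\Stab_G(P_i)$ for every $i$.
\item For $\Sigma\subseteq\{1,\dots,r\}$ put $K_\Sigma=\bigcap_{i\in\Sigma}K_i$ and $D_\Sigma=\bigcap_{i\notin\Sigma}Q_i$, with $K_\emptyset=G$ and $D_{\{1,\dots,r\}}=C$. The decomposition is \emph{critically transverse} if it is adapted and, for every $\Sigma$ and every $J\lhd C$, the set
\[\{h\in K_\Sigma\mid D_\Sigma^{\,h}\text{ is not homologically transverse to }J\}\]
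is contained in a finite union of cosets $gK_i$ with $g\in G$ and $i\notin\Sigma$.
\end{enumerate}
\end{definition}

In (3) some components of $V(I)$ are held fixed while all the others move, and the union of the moving components must eventually be transverse to any given subscheme. For a prime ideal with trivial stabiliser, (1) and (3) become the two conditions in Theorem \ref{reynolds}.

\begin{theorem}[Theorem \ref{right}]\label{T1}
Let any group $G$ act on a commutative noetherian ring $C$, let $B=C\sk G$ and let $I$ be any ideal of $C$. The following conditions are equivalent:
\begin{enumerate}
\item $\II_B(IB)$ is right noetherian;
\item $B$ is right noetherian and $I$ is germ-finite;
\item $B$ is right noetherian and $I$ has a minimal primary decomposition such that each closed point lies on only finitely many translates of each component.
\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem \ref{left}]\label{T2}
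Let a polycyclic-by-finite group $G$ act on a commutative noetherian domain $C$, let $B=C\sk G$ and let $I$ be any ideal of $C$. The following conditions are equivalent:
\begin{enumerate}
\item $\II_B(IB)$ is left noetherian;
\item for each $J\lhd C$ and each sequence $g_1,g_2,\dots$ in $G$, there are $n<m$ such that $(I^{g_m}:I^{g_n})$ is homologically transverse to $J$;
\item $I$ has a critically transverse primary decomposition.
\end{enumerate}
\end{theorem}

Theorem \ref{left} also covers rings $C$ with zero divisors, where one further finiteness condition is needed. For an arbitrary group it characterises the ascending chain condition on graded left ideals. We deduce that, whatever $C$, $G$ and $I$ may be, \emph{if $\II_B(IB)$ is left noetherian then it is right noetherian} (Theorem \ref{leftright}). The one implication that we do not obtain for all groups is the sufficiency of our conditions for ungraded left ideals. It could fail only if $B$ were noetherian with $G$ not polycyclic-by-finite, and we know of no such skew group ring.

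Theorem \ref{T2} cannot be recovered by applying the prime case to each component. We give two prime ideals whose idealisers are both left noetherian although the idealiser at their intersection is not. We also give an intersection of two primes whose idealiser is left noetherian although the idealiser at one of the primes is not.

Section 2 contains two lemmas of commutative algebra, and Section 3 relates the idealiser to primary decompositions of $I$. Theorems \ref{T1} and \ref{T2} are proved in Section 4. The examples are in Section 5, and Section 6 returns to arbitrary groups.

\section{Preliminaries}

Throughout, $C$ is a commutative noetherian ring. We shorten ``homologically transverse'' to \emph{transverse}, and we recall that $\Tor_1^C(C/I,C/J)\cong(I\cap J)/IJ$. The associated primes of an ideal $I$ are those of the module $C/I$. A graded ring is \emph{graded left noetherian} if it has the ascending chain condition on graded left ideals. We quote two theorems about polycyclic-by-finite groups.

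\begin{theorem}\label{poly}
Let $G$ be polycyclic-by-finite.
\begin{enumerate}
\item \textup{\cite[1.5.12]{MR}} For any action of $G$ on $C$, the ring $C\sk G$ is left and right noetherian.
\item \textup{\cite{CQ}} A $G$-graded ring which is graded left noetherian is left noetherian.
\end{enumerate}
\end{theorem}

Two elementary facts will be used often. First, distinct ideals of a noetherian ring which lie in one orbit of a group of automorphisms are incomparable, since $\fa\subsetneq\varphi(\fa)$ would give an infinite ascending chain $\varphi^n(\fa)$. Secondly, suppose that every infinite subset of $\NN$ contains a pair $n<m$ with a certain property. Then, by Ramsey's theorem, every infinite subset contains an infinite subset in which all pairs have that property.

The invariant in the next proof is a form of Gulliksen's ordinal length \cite{Gul}.

\begin{lemma}\label{chains}
Let $I\lhd C$ and let $\fp$ be prime. The ideals $\varphi(I)C_\fp$, for $\varphi\in\Aut C$, contain no infinite strictly descending chain.
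\end{lemma}

\begin{proof}
For a finitely generated module $N$ and a prime $P$, let $\lambda_P(N)$ be the length of the largest submodule of $N_P$ of finite length. It vanishes unless $P$ is associated to $N$. Put $S=C_\fp$ and $d=\dim S<\infty$. For a finitely generated $S$-module $N$ define
\[e_j(N)=\sum_{\dim S/P=j}\lambda_P(N),\qquad e(N)=(e_d(N),\dots,e_0(N)).\]
Let $0\neq N'\subseteq N$ and $j=\dim N'$. If $\dim S/P>j$ then $N'_P=0$. If $\dim S/P=j$ then $N'_P$ has finite length, so $\lambda_P(N)=\lambda_P(N/N')+\length N'_P$; and $N'_P\neq0$ for some such $P$. Therefore $e(N/N')<e(N)$ in the lexicographic order.

The entries of $e(S/\varphi(I)S)$ add up to at most $\sum_{P\in\spec C}\lambda_P(C/I)$, which does not depend on $\varphi$. So only finitely many vectors occur, and the lemma follows.
\end{proof}

In \cite{Sie} and \cite{Rey}, the passage from $\Tor_1$ to all higher $\Tor$ uses a lemma of Hochster on the singular stratification of a variety. We use instead the following variant of the local criterion for flatness, which holds in every noetherian ring. It relies on generic freeness: a finitely generated algebra over a noetherian domain becomes a free module after one nonzero element of the domain is inverted \cite[Theorem 14.4]{Eis}.

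\begin{lemma}\label{test}
For each $J\lhd C$ there is a finite set $T(J)$ of primes with this property: if $N$ is a finitely generated $C$-module and $\Tor_1^C(N,C/P)=0$ for all $P\in T(J)$, then $\Tor_j^C(N,C/J)=0$ for all $j\geq1$.
\end{lemma}

\begin{proof}
By noetherian induction we may assume the result for all ideals strictly containing $J$. If $J$ is not prime, then $C/J$ has a finite filtration with factors $C/P$, where $P\supsetneq J$ is prime, and we take the union of the sets $T(P)$.

Now let $J$ be prime. Generic freeness for $\bigoplus_{s\geq0}J^s/J^{s+1}$ gives $x\notin J$ such that every $J^s/J^{s+1}$ becomes projective over $C/J$ after inverting $x$. Put $T(J)=\{J\}\cup T(J+xC)$, and let $N$ be as in the statement. It is enough to prove the vanishing at each maximal ideal $\fm\supseteq J$.

The sequence $0\to C/J\xrightarrow{x}C/J\to C/(J+xC)\to0$ shows that $x$ acts surjectively on $\Tor_j^C(N,C/J)$ for $j\geq1$. If $x\in\fm$, we finish by Nakayama's lemma.

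If $x\notin\fm$, localise at $\fm$, so that each $J^s/J^{s+1}$ is free over $C/J$. Suppose that $\Tor_j^C(N,C/J)=0$ for some $j\geq1$. Then $\Tor_j^C(N,J/J^{s+1})=0$ for all $s$. Let $(F_\bullet,\partial)$ be a resolution of $N$ by finitely generated free modules. Each cycle in $F_j\otimes J$ lies in
\[\partial(F_{j+1}\otimes J)+J^s(F_j\otimes J)\]
for every $s$, and so is a boundary by Krull's intersection theorem. Hence $\Tor_{j+1}^C(N,C/J)\cong\Tor_j^C(N,J)=0$. Induction on $j$ completes the proof.
\end{proof}

\section{Idealisers in skew group rings}

The following notation applies for the rest of the paper.

\begin{notation}\label{Not}
An arbitrary group $G$ acts on the commutative noetherian ring $C$, and $B=C\sk G=\bigoplus_{g\in G}Cg$, with $gc=c^gg$. Thus $(c^h)^g=c^{gh}$. For a subgroup $H$ we write $B_H=C\sk H$. We fix an arbitrary ideal $I\lhd C$ and put $R=\II_B(IB)$. Given a sequence $g_1,g_2,\dots$ in $G$, we write $I_n=I^{g_n}$.
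\end{notation}

An element $\sum c_gg$ lies in $R$ exactly when $c_gI^g\subseteq I$ for all $g$. So $R=\bigoplus_g(I:I^g)g$, as in \cite[Section 3]{Rey}. It is convenient to write the homogeneous components of $R$ in the form
\begin{equation}\label{pieces}
R_{g^{-1}h}=g^{-1}(I^g:I^h)\,h\qquad(g,h\in G).
\end{equation}
This turns chain conditions into statements about sequences.

\begin{lemma}\label{seq}
In the setting of Notation \ref{Not}:
\begin{enumerate}
\item If $R$ is right noetherian, then for all sequences $g_n\in G$ and $v_n\in(I:I_n)$ there is an $m$ with $v_m\in\sum_{n<m}(I_n:I_m)v_n$.
\item $R$ is graded left noetherian if and only if for all sequences $g_n\in G$ and $v_n\in(I_n:I)$ there is an $m$ with $v_m\in\sum_{n<m}(I_m:I_n)v_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A graded ring is graded left noetherian if and only if, in every sequence of homogeneous elements, some term lies in the left ideal generated by the earlier ones. By \eqref{pieces}, such a sequence in $R$ has the form $g_n^{-1}v_n$ with $v_n\in(I_n:I)$, and the component of $Rg_n^{-1}v_n$ in degree $g_m^{-1}$ is $g_m^{-1}(I_m:I_n)v_n$. This proves (2). For (1), use the elements $v_ng_n$; the component of $v_ng_nR$ in degree $g_m$ is $v_n(I_n:I_m)g_m$.
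\end{proof}

Embedded primary components are not unique, so we must choose them with some care. Note that $\Stab_G(P)$ acts on $C_P$ for each prime $P$.

\begin{lemma}\label{adapted}
Suppose that $IC_P$ has finite orbit under $\Stab_G(P)$ for each associated prime $P$ of $I$. Then $I$ has an adapted primary decomposition.
\end{lemma}

\begin{proof}
Take a minimal primary decomposition $I=\bigcap Q_i'$ with radicals $P_i$, and an integer $s\geq1$ with $P_i^s\subseteq Q_i'$ for all $i$. Let $Q_i$ be the preimage in $C$ of $(I+P_i^s)C_{P_i}$. It is $P_i$-primary and $I\subseteq Q_i\subseteq Q_i'$, so $I=\bigcap Q_i$ is again a minimal primary decomposition. Any element of $\Stab_G(P_i)$ which fixes $IC_{P_i}$ also fixes $Q_i$.
\end{proof}

If $I$ is germ-finite, then $\{I^gC_\fp\mid g\in G\}$ is finite for every prime $\fp$, by localising further.

\begin{proposition}\label{germ}
The ideal $I$ is germ-finite if and only if it has a minimal primary decomposition $I=\bigcap Q_i$ such that each maximal ideal contains only finitely many translates of each $Q_i$. In that case adapted decompositions exist, and all of them have this property.
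\end{proposition}

\begin{proof}
Given such a decomposition, there are only finitely many possibilities for $I^gC_\fm=\bigcap Q_i^gC_\fm$. Conversely, let $I$ be germ-finite. An adapted decomposition exists by Lemma \ref{adapted}; take any one. If $P_i^g\subseteq\fm$, then $P_i^gC_\fm$ is an associated prime of one of the finitely many ideals $I^gC_\fm$. So $\fm$ contains finitely many translates of $P_i$, and each is the radical of finitely many translates of $Q_i$.
\end{proof}

\begin{lemma}\label{up}
Let $I$ be germ-finite. If $R$ is right noetherian then so is $B$, and if $R$ is left noetherian then so is $B$.
\end{lemma}

\begin{proof}
Choose an adapted decomposition and let $\Sigma$ be the set of $i$ with $[G:K_i]<\infty$. Put $H=K_\Sigma$, $D=D_\Sigma$ and $R_H=R\cap B_H$. Then $H$ has finite index in $G$. For $h\in H$ we have $DI^h\subseteq I$, so $DB_H\subseteq R_H$.

We claim that $\sum_{h\in H}D^h=C$. Otherwise some maximal ideal contains, for each $h\in H$, an ideal $Q_i^h$ with $i\notin\Sigma$. By Proposition \ref{germ}, the group $H$, and hence $G$, is covered by finitely many cosets of subgroups of infinite index in $G$. No group has such a covering \cite{Neu}.

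We may therefore write $1=\sum_k h_kd_kh_k^{-1}$ with $h_k\in H$ and $d_k\in D$. For $b\in B_H$ this gives
\[b=\sum_kh_k(d_kh_k^{-1}b),\qquad d_kh_k^{-1}b\in R_H.\]
So $B_H$ is a finitely generated right $R_H$-module, and each left ideal $L$ of $B_H$ is generated by $L\cap R_H$. Since $R_H$ is a direct summand of $R$ as an $R_H$-bimodule, it inherits either noetherian property from $R$. That property passes to $B_H$ by what we have just shown, and then to $B$, which is finitely generated over $B_H$ on both sides.
\end{proof}

\section{Noetherianity at arbitrary ideals}

\subsection{Right noetherianity}

We begin with the necessary condition.

\begin{proposition}\label{nec}
If $R$ is right noetherian, then $I$ is germ-finite.
\end{proposition}

\begin{proof}
Suppose that the ideals $I_nC_\fm$ are pairwise distinct. We may assume that they are nonzero and, after applying $g_1^{-1}$, that $g_1=1$. Choose $v\in I$ with nonzero image in $C_\fm$. Apply Lemma \ref{seq}(1) to any subsequence, with all $v_n$ equal to $v$. Since $v\notin\fm v$, the subsequence has indices $n<m$ with $(I_n:I_m)\not\subseteq\fm$, and then $I_mC_\fm\subsetneq I_nC_\fm$. Ramsey's theorem now produces an infinite strictly descending chain, contrary to Lemma \ref{chains}.
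\end{proof}

For the converse we follow Stafford \cite[Lemma 1.1]{Sta} and Rogalski \cite[Proposition 2.1]{Rog} in studying, for a right $B$-module $M$, the right $R$-module
\[\Gamma(M)=\{x\in M\mid xI=0\}\cong\Hom_B(B/IB,M).\]
The functor $\Gamma$ is left exact. As $G$ is arbitrary, we cannot restrict attention to graded modules. We use instead induction from stabilisers of primes, a classical device in the theory of group rings (see for instance \cite{Ros}).

Assume that $B$ is right noetherian. Then so is each $B_H$, because $XB\cap B_H=X$ for every right ideal $X$ of $B_H$. Induction from $B_H$ is exact, and
\[N\otimes_{B_H}B=\bigoplus_{Hg\in H\backslash G}N\otimes g,\qquad (x\otimes g)c=xc^g\otimes g\quad(c\in C).\]
We say that $M$ is \emph{induced from} a prime $\fq$ if $M\cong N\otimes_{B_H}B$, where $H=\Stab_G(\fq)$ and $N$ is a nonzero finitely generated $B_H$-module whose nonzero elements all have annihilator $\fq$ in $C$. The nonzero elements of $N\otimes g$ then have annihilator $\fq^{g^{-1}}$. Replacing $N$ by $N\otimes g$ shows that $M$ is also induced from every translate of $\fq$.

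We shall twice use the following observation.
\begin{itemize}
\item[($\dagger$)] If the annihilators in $C$ of $x_1,\dots,x_k$ are distinct translates of one prime, then some $c\in C$ kills $x_2,\dots,x_k$ but not $x_1$.
\end{itemize}
This holds because the annihilators are pairwise incomparable primes.

\begin{lemma}\label{filt}
If $B$ is right noetherian, every finitely generated right $B$-module has a finite filtration whose factors are induced from primes.
\end{lemma}

\begin{proof}
It suffices to find such a submodule in any finitely generated $M\neq0$. Let $\fq$ be maximal among the annihilators in $C$ of nonzero elements of $M$. Then $\fq$ is prime. With $H=\Stab_G(\fq)$, the set $N=\{x\in M\mid x\fq=0\}$ is a $B_H$-submodule whose nonzero elements have annihilator $\fq$. By ($\dagger$), the sum of the $Ng$ over the cosets $Hg$ is direct, so $NB\cong N\otimes_{B_H}B$. As $NB$ is noetherian, $N$ is finitely generated.
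\end{proof}

\begin{proposition}\label{Gamma}
Let $B$ be right noetherian and let $I$ be germ-finite. Then $\Gamma(M)$ is a noetherian $R$-module for every finitely generated right $B$-module $M$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{filt} and left exactness, there is a counterexample which is induced from a prime $\fq$. Choose $\fq$ maximal with this property. Lemma \ref{filt} then gives:
\begin{itemize}
\item[($\ddagger$)] $\Gamma(M')$ is noetherian if $M'$ is finitely generated and each prime in its support over $C$ strictly contains a translate of $\fq$.
\end{itemize}

Put $H=\Stab_G(\fq)$ and $\gamma(g)=I^gC_\fq$, so that $\gamma(hg)=\gamma(g)^h$ for $h\in H$. Let $\mathcal A$ be the finite set of proper ideals among the $\gamma(g)$. For $\fa\in\mathcal A$, let $\Lambda_\fa=\{g\mid\gamma(g)=\fa\}$ and let $H_\fa$ be the stabiliser of $\fa$ in $H$, a subgroup of finite index.

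In any induced module, \eqref{pieces} shows that the action of $R$ is given by
\begin{equation}\label{action}
(x\otimes g)\cdot g^{-1}ch=xc\otimes h\qquad(g,h\in G,\ c\in(I^g:I^h)).
\end{equation}
If $x\fq=0$, then this element vanishes unless $c\notin\fq$, and $c\notin\fq$ forces $\gamma(h)\subseteq\gamma(g)$.

Let $\fa\in\mathcal A$ and let $N$ be a finitely generated $B_{H_\fa}$-module with $N\fq=0$. By the last remark, the sum of the $N\otimes g$ with $\gamma(g)\subseteq\fa$ is an $R$-submodule of $\Gamma(N\otimes_{B_{H_\fa}}B)$. So is the sum of those with $\gamma(g)\subsetneq\fa$. Their quotient is an $R$-module
\[\Phi_\fa(N)=\bigoplus_{H_\fa g\subseteq\Lambda_\fa}N\otimes g,\]
and $\Phi_\fa$ is an exact functor of $N$.

\smallskip
\emph{Claim: $\Phi_\fa(N)$ is noetherian.}
By noetherian induction we may assume that $\Phi_\fa(N/N')$ is noetherian for all submodules $N'\neq0$. The elements of $N$ killed by an element of $C\setminus\fq$ form a submodule $T$, and $\Phi_\fa(T)$ is noetherian by ($\ddagger$). So we are done unless $T=0$, which we now assume.

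Let $X$ be a nonzero $R$-submodule of $\Phi_\fa(N)$. If $g$ and $hg$ both lie in $\Lambda_\fa$ and $h\in H$, then $h\in H_\fa$. Thus distinct summands of $\Phi_\fa(N)$ belong to distinct cosets of $H$, and have distinct annihilators $\fq^{g^{-1}}$. By ($\dagger$), $X$ contains an element $x\otimes g$ with $x\neq0$ and $g\in\Lambda_\fa$.

Let $\fb$ be the preimage of $\fa=I^gC_\fq$ in $C$, and choose $d\notin\fq$ with $d\fb\subseteq I^g$. Every $h\in\Lambda_\fa$ satisfies $I^h\subseteq\fb$, so that $dC\subseteq(I^g:I^h)$. By \eqref{action}, $X$ contains $xdc\otimes h$ for all $c\in C$ and $h\in\Lambda_\fa$. Since $H_\fa\Lambda_\fa=\Lambda_\fa$, it follows that $X\supseteq\Phi_\fa(N')$ for $N'=xdB_{H_\fa}$. As $N'\neq0$, the module $\Phi_\fa(N)/X$ is noetherian. Every proper quotient of $\Phi_\fa(N)$ is therefore noetherian, and the claim follows.

\smallskip
Finally let $M=N\otimes_{B_H}B$ be induced from $\fq$. Then $\Gamma(M)$ is the sum of the $N\otimes g$ with $I^g\subseteq\fq$. It is thus the finite sum of the $R$-submodules
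\[\Gamma_\fa=\sum_{\gamma(g)\subseteq\fa}N\otimes g\qquad(\fa\in\mathcal A).\]
The module $N$ is finitely generated over $B_{H_\fa}$. The natural map $N\otimes_{B_{H_\fa}}B\to M$ induces a surjection from $\Phi_\fa(N)$ onto $\Gamma_\fa/\sum_{\fa'\subsetneq\fa}\Gamma_{\fa'}$. By the claim and induction on the finite poset $\mathcal A$, each $\Gamma_\fa$ is noetherian. So $\Gamma(M)$ is noetherian, contrary to the choice of $\fq$.
\end{proof}

\begin{theorem}\label{right}
In the setting of Notation \ref{Not}, the following conditions are equivalent:
\begin{enumerate}
\item $R$ is right noetherian;
\item $B$ is right noetherian and $I$ is germ-finite;
\item $B$ is right noetherian and $I$ has a minimal primary decomposition such that each maximal ideal contains only finitely many translates of each component.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{germ} shows that (2) and (3) are equivalent. Proposition \ref{nec} and Lemma \ref{up} show that (1) implies (2).

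Assume (2) and let $X$ be a right ideal of $R$. Then $XIB\subseteq X$ is a finitely generated right ideal of $B$, so $XIB=\sum_{i=1}^kx_iIB\subseteq\sum_{i=1}^kx_iR$ for some $x_i\in X$. Moreover $X/XIB$ is a submodule of $\Gamma(B/XIB)$, and is finitely generated by Proposition \ref{Gamma}. Hence $X$ is finitely generated.
\end{proof}

\subsection{Left noetherianity}

On the left we meet one more condition:
\begin{itemize}
\item[($*$)] only finitely many translates of associated primes of $I$ contain $I$.
\end{itemize}
If ($*$) holds, then for each $h\in G$ only finitely many of these translates contain $I^h$. We shall see in Section \ref{CT} that ($*$) follows from the other conditions when $C$ is a domain.

Fix an adapted decomposition $I=\bigcap Q_i$. A sequence $(g_n)$ has \emph{type $\Sigma$} if $Q_i^{g_n}$ is independent of $n$ for each $i\in\Sigma$, while for each $i\notin\Sigma$ the ideals $Q_i^{g_n}$ are pairwise distinct. Every sequence has a subsequence of some type. For a sequence of type $\Sigma$ we write
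\[A=\bigcap_{i\in\Sigma}Q_i^{g_n},\qquad D_n=\bigcap_{i\notin\Sigma}Q_i^{g_n},\qquad I_n=A\cap D_n.\]
Since $I_n\subseteq A$, we have
\begin{equation}\label{contain}
D_m\subseteq(I_m:I_n)\quad\text{for all }m,n.
\end{equation}

\begin{lemma}\label{types}
Fix an adapted decomposition of $I$.
\begin{enumerate}
\item It is critically transverse if and only if, for every sequence of any type and every $J\lhd C$, the ideal $D_n$ is transverse to $J$ for all large $n$.
\item Assume $(*)$, and let $(g_n)$ have type $\Sigma$. For each $h\in G$ we have $(I_m:I^h)\subseteq D_m$ for all large $m$. Consequently there is a subsequence for which $(I_m:I_n)=D_m$ whenever $n<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(g_n)$ has type $\Sigma$, then $h_n=g_1^{-1}g_n$ lies in $K_\Sigma$, and each coset $gK_i$ with $i\notin\Sigma$ contains $h_n$ for at most one $n$. Also $D_n$ is transverse to $J$ exactly when $D_\Sigma^{\,h_n}$ is transverse to $J^{g_1^{-1}}$. This proves the forward implication. Conversely, suppose that the set in Definition \ref{maindef}(3) is not covered by finitely many such cosets. Choose its elements $g_m$ recursively, outside the cosets $g_nK_i$ with $n<m$ and $i\notin\Sigma$. This sequence has type $\Sigma$, and no $D_n$ is transverse to $J$.

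(2) Let $i\notin\Sigma$. As the decomposition is adapted, the sequence $P_i^{g_m}$ takes each value only finitely often. By ($*$), for large $m$ we have $I^h\not\subseteq P_i^{g_m}$, and so $(Q_i^{g_m}:I^h)=Q_i^{g_m}$. This proves the first assertion. The second follows from it and \eqref{contain}, on choosing the subsequence recursively.
\end{proof}

\begin{proposition}\label{graded}
The ring $R$ is graded left noetherian if and only if $(*)$ holds and $I$ has a critically transverse decomposition. In that case every adapted decomposition is critically transverse.
\end{proposition}

\begin{proof}
Assume that ($*$) holds and fix a critically transverse decomposition. We check the criterion of Lemma \ref{seq}(2). Let $g_n\in G$ and $v_n\in(I_n:I)$. We are free to pass to a subsequence, so we may assume that $(g_n)$ has type $\Sigma$. The ideal $J=\sum_nCv_n$ is generated by $v_1,\dots,v_k$ for some $k$. For large $m>k$, Lemma \ref{types} gives $v_m\in D_m$ and $D_m\cap J=D_mJ$. By \eqref{contain},
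\[v_m\in D_mJ=\sum_{n\leq k}D_mv_n\subseteq\sum_{n<m}(I_m:I_n)v_n,\]
as required.

Now assume that $R$ is graded left noetherian. We apply Lemma \ref{seq}(2) three times.

\smallskip
\emph{Step 1: $(*)$ holds.}
Otherwise there is an associated prime $P=(I:v)$ with pairwise distinct translates $P^{g_n}\supseteq I$. Put $v_n=v^{g_n}$. Then $(I_n:v_n)=P^{g_n}$, so $v_n\in(I_n:I)$. Hence $v_m\in\sum_{n<m}(I_m:I_n)v_n$ for some $m$. The product $\prod_{n<m}P^{g_n}$ multiplies the right-hand side into $I_m$, so it lies in $(I_m:v_m)=P^{g_m}$. This is impossible, because distinct translates of $P$ are incomparable.

\smallskip
\emph{Step 2: $I$ has an adapted decomposition.}
We verify the hypothesis of Lemma \ref{adapted}. Suppose that $P$ is an associated prime and that $g_n\in\Stab_G(P)$ give pairwise distinct ideals $I_nC_P$. These ideals are incomparable, so $(I_m:I_n)\subseteq P$ for $m\neq n$.

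The socle of $C_P/IC_P$ is nonzero and has finite length. By Krull's intersection theorem it meets $P^k(C_P/IC_P)$ in zero for large $k$. There is therefore a largest $k\geq0$ for which $(I:P)\cap P^k$ has an element $v$ with nonzero image in $C_P/IC_P$. The elements $v_n=v^{g_n}$ lie in $P^k$ and in $(I_n:P)\subseteq(I_n:I)$. So for some $m$,
\[v_m\in\sum_{n<m}(I_m:I_n)v_n\subseteq P^{k+1}.\]
Thus $v\in P^{k+1}$, contrary to the choice of $k$.

\smallskip
\emph{Step 3: every adapted decomposition is critically transverse.}
If not, Lemma \ref{types}(1) gives a sequence of some type and an ideal $J$ such that infinitely many $D_n$ are not transverse to $J$. By Lemma \ref{test}, after passing to a subsequence and replacing $J$ by a member of $T(J)$, we have $D_n\cap J\neq D_nJ$ for all $n$. By Step 1 and Lemma \ref{types}(2), we may also assume that $(I_m:I_n)=D_m$ for $n<m$. Applying $g_1^{-1}$ throughout, we arrange that $g_1=1$.

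Choose $v_n\in(D_n\cap J)\setminus D_nJ$. By \eqref{contain}, $v_n\in(I_n:I_1)=(I_n:I)$. So for some $m$ we have $v_m\in\sum_{n<m}D_mv_n\subseteq D_mJ$, a contradiction.
\end{proof}

\subsection{Critical transversality}\label{CT}

We next express critical transversality without choosing a primary decomposition. Consider the condition:
\begin{itemize}
\item[(T)] for each $J\lhd C$ and each sequence $(g_n)$ in $G$, there are $n<m$ such that $(I_m:I_n)$ is transverse to $J$.
\end{itemize}
Suppose that (T) holds and that finitely many ideals $J$ are given. By Ramsey's theorem, every sequence has a subsequence for which $(I_m:I_n)$ is transverse to all of these ideals whenever $n<m$.

\begin{lemma}\label{Tgerm}
If \textup{(T)} holds, then $I$ is germ-finite.
\end{lemma}

\begin{proof}
Suppose that the ideals $I_nC_\fm$ are pairwise distinct. We may assume that they are nonzero, and that $E=(I_m:I_n)$ is transverse to $\fm$ whenever $n<m$. Since $E\supseteq I_m$, we have $EC_\fm\neq0$. If $E\subseteq\fm$, then $\Tor_1^C(C/E,C/\fm)=E/E\fm$ is nonzero by Nakayama's lemma. Hence $E\not\subseteq\fm$, and $I_nC_\fm\subsetneq I_mC_\fm$ for all $n<m$. This contradicts the ascending chain condition in $C_\fm$.
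\end{proof}

\begin{lemma}\label{automatic}
Suppose that $I$ contains a non-zero-divisor $f$. If $I$ has a critically transverse decomposition, or if \textup{(T)} holds, then $(*)$ holds.
\end{lemma}

\begin{proof}
In the first case fix a critically transverse decomposition. In the second fix an adapted one, which exists by Lemma \ref{Tgerm} and Proposition \ref{germ}. If ($*$) fails, there are an index $j$ and a sequence $(g_n)$ such that the primes $P_j^{g_n}$ are pairwise distinct and contain $f$. We may assume that the sequence has type $\Sigma$, and then $j\notin\Sigma$. Note that an ideal $E$ is transverse to $fC$ exactly when $f$ acts injectively on $C/E$.

In the first case, $D_n$ is transverse to $fC$ for large $n$. But $f$ lies in the associated prime $P_j^{g_n}$ of $D_n$, which is a contradiction.

In the second case we may assume that $E=(I_m:I_n)$ is transverse to both $fC$ and $A$ whenever $n<m$. Fix $n<m$ and put $P=P_j^{g_m}$. This prime is associated to $C/I_m$ but not to $C/A$, so $P=(I_m:w)$ for some $w\in A$. Now $fw\in I_m\subseteq E$, and so $w\in E\cap A=EA$. Therefore
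\[wD_n\subseteq EAD_n\subseteq EI_n\subseteq I_m,\]
which gives $D_n\subseteq P$. Thus, for each $n<m$, the prime $P_j^{g_m}$ contains $Q_i^{g_n}$ for some $i\notin\Sigma$. Applying $g_m^{-1}$, we find that $P_j$ contains at least $(m-1)/r$ distinct translates of a single $Q_i$. As $m$ is arbitrary, this contradicts Lemma \ref{Tgerm} and Proposition \ref{germ}.
\end{proof}

\begin{theorem}\label{left}
In the setting of Notation \ref{Not}, the following conditions are equivalent:
\begin{enumerate}
\item $R$ is graded left noetherian;
\item $(*)$ and \textup{(T)} hold;
\item $(*)$ holds and $I$ has a critically transverse primary decomposition.
\end{enumerate}
They imply that $I$ is germ-finite and that every adapted decomposition is critically transverse. If $I$ is zero or contains a non-zero-divisor, in particular if $C$ is a domain, then $(*)$ may be omitted from \textup{(2)} and \textup{(3)}. If $G$ is polycyclic-by-finite, the conditions hold if and only if $R$ is left noetherian.
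\end{theorem}

\begin{proof}
Proposition \ref{graded} gives the equivalence of (1) and (3), and the statement about adapted decompositions.

Assume (3). By Lemma \ref{types}, any sequence has a subsequence for which $(I_m:I_n)=D_m$ whenever $n<m$, and $D_m$ is transverse to a given $J$ for large $m$. This proves (2).

Assume (2). Then $I$ is germ-finite by Lemma \ref{Tgerm}, so it has an adapted decomposition. If this were not critically transverse, Lemma \ref{types} would give an ideal $J$ and a sequence such that $(I_m:I_n)=D_m$ for $n<m$ and no $D_m$ is transverse to $J$. That contradicts (T), so (3) holds.

If $I=0$ then ($*$) holds, since $G$ permutes the finitely many associated primes of $C$. If $I$ contains a non-zero-divisor, Lemma \ref{automatic} applies. The last assertion follows from Theorem \ref{poly}(2).
\end{proof}

A prime ideal is its own adapted decomposition, and it satisfies ($*$) because its translates are incomparable. We thus obtain the criteria of \cite{Rey} with no need for a complementary subgroup.

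\begin{corollary}\label{prime}
Let $G$ be polycyclic-by-finite and let $I$ be prime. Then $R$ is right noetherian if and only if each maximal ideal contains only finitely many translates of $I$. It is left noetherian if and only if each ideal of $C$ is transverse to all but finitely many translates of $I$.\qed
\end{corollary}

\section{Idealisers defined by reducible and non-reduced subschemes}

All the groups in this section are finitely generated abelian. We start with translations of the plane, for which the prime ideals were studied in \cite[Section 5]{Rey}.

\begin{proposition}\label{plane}
Let $G=\ZZ^2$ act on $C=\CC[x,y]$ by translation, and let $I$ be a nonzero proper ideal.
\begin{enumerate}
\item $R$ is right noetherian if and only if every irreducible curve in $V(I)$ other than a line meets each coset of $\ZZ^2$ in $\CC^2$ in a finite set.
\item $R$ is left noetherian if and only if it is right noetherian and $I$ is principal.
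\end{enumerate}
\end{proposition}

\begin{proof}
Maximal ideals have trivial stabiliser, and a component of height one is a power of its radical. So every minimal primary decomposition is adapted. A point lies on at most one translate of a point or of a line. An irreducible curve with nontrivial stabiliser contains infinitely many collinear points, and so is a line. For any other irreducible curve, the translates through $b\in\CC^2$ correspond to the points of the curve in $b+\ZZ^2$. Now (1) follows from Theorem \ref{right} and Proposition \ref{germ}.

If $R$ is left noetherian, it is right noetherian by Theorems \ref{left} and \ref{right}. Suppose that $I$ is not principal, so that it has a maximal ideal $\fm$ as an associated prime. Choose $\alpha\in\ZZ^2$ with no nonzero multiple in any $K_i$. The sequence $g_n=n\alpha$ has type $\emptyset$. Let $\ell$ be a linear equation for the line through $V(\fm)$ in the direction $\alpha$. It lies in the associated prime $\fm^{g_n}$ of $D_n=I_n$, so no $D_n$ is transverse to $\ell C$. By Lemma \ref{types}(1) and Theorem \ref{left}, $R$ is not left noetherian.

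Conversely, let $I$ be principal and $R$ right noetherian. For a sequence of any type, $D_n$ is a nonzero principal ideal. By Proposition \ref{germ}, for large $n$ its generator lies in no associated prime of a given ideal $J$. Then $D_n$ is transverse to $J$, and Theorem \ref{left} applies.
\end{proof}

In general, even right noetherianity depends on more than the closed set $V(I)$.

\begin{example}
Let a generator of $\ZZ$ act on $\CC[x,y]$ by $x\mapsto2x$, $y\mapsto3y$, and let $I=(x-y,y^2)$. The radical of $I$ is invariant, so the idealiser at the radical is $B$. The translates $(2^nx-3^ny,y^2)$ have distinct germs at the origin. Hence $R$ is neither right nor left noetherian.
\end{example}

The next two examples show that the moving components must be considered together.

\begin{example}\label{planes}
Let $C=\CC[x_1,y_1,x_2,y_2]$, and let $(a_1,a_2)\in G=\ZZ^2$ act by $x_i\mapsto2^{-a_i}x_i$ and $y_i\mapsto3^{-a_i}y_i$. Put $P_i=(x_i-1,y_i-1)$, whose translates are the ideals $(x_i-2^a,y_i-3^a)$ for $a\in\ZZ$.

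A nonzero polynomial vanishes at only finitely many of the points $(2^a,3^a)$, since the numbers $2^k3^l$ are distinct and positive. For any $J\lhd C$, generic freeness shows that $C/J$ is flat over $\CC[x_i,y_i]$ away from a curve. So $J$ is transverse to all but finitely many translates of $P_i$. By Corollary \ref{prime}, both rings $\II_B(P_iB)$ are left and right noetherian.

Now take $I=P_1\cap P_2$. By Theorem \ref{right}, $R$ is right noetherian. Let $J=(x_1-x_2,y_1-y_2)$ and $g=(a,a)$. In the coordinates $u_i=x_i-2^a$ and $w_i=y_i-3^a$ we have
\[I^g=(u_1u_2,\,u_1w_2,\,w_1u_2,\,w_1w_2),\qquad J=(u_1-u_2,\,w_1-w_2).\]
The quadric $u_1w_2-w_1u_2$ lies in $I^g\cap J$, whereas $I^gJ$ is generated by cubics. So $I^g$ is not transverse to $J$. Each coset of $K_1=0\times\ZZ$ or of $K_2=\ZZ\times0$ contains just one element $(a,a)$. Definition \ref{maindef}(3) therefore fails for $\Sigma=\emptyset$, and $R$ is not left noetherian.
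\end{example}

\begin{example}\label{node}
Let $\widetilde C=\CC[s,t]$ and $C=\{p\in\widetilde C\mid p(1,t)=p(-1,t)\}$, so that $\spec C$ is the product of a nodal cubic and a line. Let $G=\ZZ$ act by $t\mapsto t+1$, fixing $s$, and let $I=(t^2-s^2)C$. Then
\[I=(t^2-s^2)\widetilde C\cap C=P_+\cap P_-,\qquad P_\pm=(t\mp s)\widetilde C\cap C.\]
Both primes have trivial stabiliser, so only $\Sigma=\emptyset$ imposes a condition. A prime of $C$ contains $(t+n)^2-s^2$ for at most two integers $n$, since $1$ is a linear combination of any three of these elements. Hence each ideal of $C$ is transverse to all but finitely many translates of $I$, and $R$ is left and right noetherian.

On the other hand, consider the invariant ideal $J=(s^2-1)\widetilde C$ of $C$. Each element of $P_+$ vanishes at $(s,t)=(1,1)$, and therefore also at $(-1,1)$. So each element of $P_+J$ has the form $(s^2-1)p$ with $p(-1,1)=0$. It follows that $(s^2-1)(t-s)$ lies in $P_+\cap J$ but not in $P_+J$. No translate of $P_+$ is transverse to $J$, and $\II_B(P_+B)$ is not left noetherian.
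\end{example}

Finally, condition ($*$) cannot be omitted from Theorem \ref{left} for general $C$.

\begin{example}
Let $C=\CC[y]\times\CC[y]$ and $G=\ZZ\times\ZZ/2\ZZ$, where $\ZZ$ translates $y$ in both factors and $\ZZ/2\ZZ$ exchanges them. The ideal $I=0\times(y)$ is the intersection of the primes $P_1=0\times\CC[y]$ and $P_2=\CC[y]\times(y)$. As $K_1$ has finite index, only $\Sigma=\{1\}$ imposes a condition. This condition holds, because the translates of $P_2$ are distinct points on smooth curves. So the decomposition is critically transverse. However, $I$ lies in every translate $(y+n)\times\CC[y]$ of $P_2$. Thus ($*$) fails and $R$ is not left noetherian.
\end{example}

\section{More general groups}

Although the conditions on the two sides look quite different, one side implies the other for every group.

\begin{theorem}\label{leftright}
In the setting of Notation \ref{Not}, suppose that $R$ is left noetherian. Then the conditions of Theorem \ref{left} hold, $B$ is left and right noetherian, and $R$ is right noetherian.
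\end{theorem}

\begin{proof}
The ring $R$ is graded left noetherian, so the conditions hold and $I$ is germ-finite. By Lemma \ref{up}, $B$ is left noetherian. The map $cg\mapsto g^{-1}c$ is an anti-automorphism of $B$, so $B$ is right noetherian as well. Now apply Theorem \ref{right}.
\end{proof}

One question remains. Suppose that $B$ is noetherian, that $G$ is not polycyclic-by-finite, and that the conditions of Theorem \ref{left} hold. We do not know whether $R$ must be left noetherian. Theorem \ref{poly}(2) is the only step of our proof that is then unavailable. The question is vacuous if no such ring $B$ exists, which is itself an open problem; see the discussion in \cite[Section 2]{Rey}.

\end{document}
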